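\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\chd}{\mathrm{cd}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title[The Grant--Lupton--Oprea lower bound]{An elementary proof of the Grant--Lupton--Oprea lower bound for topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, starting from the definitions, of the theorem of Grant, Lupton and Oprea that $\TC(G)\ge\chd(A\times B)$ for subgroups $A,B\le G$ such that every conjugate of $A$ meets $B$ trivially. A motion planner with $n+1$ rules defines, by a one-line recursion, a chain map between two free resolutions for $A\times B$. The identity $\partial\partial=0$ makes this map vanish above degree $n$. The proof needs no Lusternik--Schnirelmann theory, fibrewise joins, partitions of unity or cup products.
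\end{abstract}

\maketitle

\section{Introduction}

The topological complexity $\TC(X)$, defined by Farber \cite{Far03}, counts the continuous rules needed to choose a path between any two points of a space $X$. We use the reduced count, so that $n+1$ rules give $\TC(X)\le n$. Since this number is a homotopy invariant, each discrete group $G$ has a topological complexity $\TC(G):=\TC(K(G,1))$. Farber \cite{Far06} asked for an algebraic description of it. The following theorem, in which $\chd$ stands for cohomological dimension, is one of the main general results in that direction.

\begin{thm}[Grant--Lupton--Oprea {\cite[Theorem 1.1]{GLO}}]\label{main}
If $A$ and $B$ are subgroups of a discrete group $G$, and $gAg^{-1}\cap B=\{1\}$ for all $g\in G$, then $\TC(G)\ge\chd(A\times B)$.
\end{thm}

The proofs known to us follow one of two routes. The first passes through Lusternik--Schnirelmann category. In \cite{GLO} the path fibration is pulled back to a $K(A\times B,1)$, and the sectional category of the pullback is compared with Fox's $1$-dimensional category. Ogrinec and Pave\v{s}i\'c \cite[Lemma 3.11]{OP} give a very brief version of this reduction, in terms of covering spaces. In both versions the step from open covers to cohomology is quoted, in the form of the equality $\cat(K(\Gamma,1))=\chd(\Gamma)$, which goes back to Eilenberg and Ganea \cite{EG}.

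The second route is equivariant. Farber, Grant, Lupton and Oprea \cite{FGLO} use \v{S}varc's theorem on fibrewise joins \cite{Sv66} to describe $\TC(G)$ through the classifying space of a family of subgroups of $G\times G$. They recover Theorem \ref{main}, when $G$ has a finite $K(G,1)$, by noting that $A\times B$ acts freely on that space. This method was extended to sequential topological complexity by Farber and Oprea \cite{FO}, and to arbitrary groups and the distributional invariants by Jauhari and Knudsen \cite{JK}.

Here we take from \cite{FGLO} the observation that the hypothesis expresses the freeness of an action, and dispense with the machinery of both routes. The $k$-th rule of a motion planner labels each point of $\tX\times\tX$ by an element $g_k\in G$, where $\tX$ is the universal cover of $X=K(G,1)$. We map singular chains to the standard resolution by
\[
\varphi(\sigma)=g_k(\sigma_0)*\varphi(\partial\sigma),\qquad k=\dim\sigma,
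\]
where $\sigma_0$ is the first vertex of $\sigma$ and $*$ denotes coning. The point is to use \emph{the $k$-th rule in degree $k$}. If a $(k+1)$-simplex lies over the domain of that rule, then all its faces are coned from the same element, and their images cancel because $\partial\partial=0$. Beyond this we need only homotopy lifting for coverings, the small simplices theorem, and the uniqueness of free resolutions. No finiteness or torsion hypothesis is placed on the groups.

Section 2 fixes notation and states these three textbook facts. Section 3 contains two brief illustrations, which are not used later. The proof is in Section 4.

\section{Definitions and preliminaries}

\begin{defn}
For a path-connected space $X$, we write $\TC(X)\le n$ if there are open sets $U_0,\ldots,U_n$ covering $X\times X$ and continuous maps $s_k\colon U_k\to X^{[0,1]}$ such that $s_k(u,v)$ is always a path from $u$ to $v$. We call the $s_k$ \emph{rules}.
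\end{defn}

\begin{defn}
For a group $\Gamma$, we write $\chd(\Gamma)\le n$ if $H^m(\Gamma;M)=0$ for every $m>n$ and every $\Z[\Gamma]$-module $M$. Here $H^*(\Gamma;M)$ is the cohomology of $\mathrm{Hom}_{\Z[\Gamma]}(F,M)$, for any free resolution $F$ of $\Z$ over $\Z[\Gamma]$.
\end{defn}

Each invariant is the least such $n$, or $\infty$ if there is none. These are the results we quote.

\begin{prop}[{\cite[Propositions 1.30 and 1.34]{Hat}}]\label{lifting}
Let $p\colon\tX\to X$ be a covering. A lift of the initial map of a homotopy $Y\times[0,1]\to X$ extends uniquely to a lift of the homotopy. If $Y$ is connected, two lifts of a map $Y\to X$ which agree at one point are equal.
\end{prop}

\begin{prop}[{\cite[Proposition 2.21]{Hat}}]\label{small}
Given an open cover of a space, the singular simplices lying in some member of the cover span a subcomplex of the singular chain complex whose inclusion is an isomorphism on homology.
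\end{prop}

\begin{prop}[{\cite[Theorem I.7.5]{Bro}}]\label{comparison}
An augmentation-preserving chain map between free resolutions of $\Z$ over $\Z[\Gamma]$ is a chain homotopy equivalence over $\Z[\Gamma]$.
\end{prop}

All our chain complexes are augmented, with $\Z$ in degree $-1$. The \emph{standard complex} $D$ of the set $G$ has the tuples $(h_0,\ldots,h_k)\in G^{k+1}$ as a $\Z$-basis in degree $k\ge-1$. Its boundary, and the \emph{cone} with apex $g\in G$, are the linear maps given by
\[
\partial(h_0,\ldots,h_k)=\sum_{i=0}^k(-1)^i(h_0,\ldots,\widehat{h_i},\ldots,h_k),
\qquad
g*(h_0,\ldots,h_k)=(g,h_0,\ldots,h_k).
\]
They satisfy $\partial(g*z)=z-g*\partial z$. Thus
\begin{equation}\label{cone}
\partial(g*z)=z\quad\text{for every cycle }z,
\end{equation}
and in particular $D$ is exact. We let $G\times G$ act on the set $G$ by $(a,b)\cdot g=agb^{-1}$, and on $D$ by acting on every entry of a tuple.

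\begin{lem}\label{free}
The subgroup $A\times B$ acts freely on $G$ if and only if $gAg^{-1}\cap B=\{1\}$ for all $g\in G$. In that case $D$ is a free resolution of $\Z$ over $\Z[A\times B]$.
\end{lem}

\begin{proof}
The equation $agb^{-1}=g$ says that $b=g^{-1}ag$, which gives the first claim. A free action on $G$ is also free on the basis $G^{k+1}$ of $D_k$, for each $k\ge0$.
\end{proof}

\section{Examples}

The first example illustrates the hypothesis of Theorem \ref{main}. The second shows the cancellation behind its proof.

\subsection{Retracts}
Suppose that some retraction $r\colon G\to A$ kills $B$. Applying $r$ to $agb^{-1}=g$ gives $a=1$, and then $b=1$. So the action is free, and $\TC(G)\ge\chd(A\times B)$. This covers the applications in \cite{GLO} to semidirect products, free products and right-angled Artin groups.

\subsection{The circle}
Let $X=\R/\Z$ and $G=\Z$. Join non-antipodal points by the shorter arc (rule $0$), and distinct points by the positively oriented arc (rule $1$). For $(x,y)\in\R^2$, the path chosen by rule $k$ lifts to a path from $x$ to $y+g_k(x,y)$, where
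\[
g_0(x,y)=\lfloor x-y+\tfrac12\rfloor,\qquad g_1(x,y)=\lceil x-y\rceil .
\]
Use these formulas on all of $\R^2$, and send a singular edge from $v$ to $w$ to
\[
\big(g_1(v),g_0(w)\big)-\big(g_1(v),g_0(v)\big)\in D_1 .
\]
On a singular triangle lying over the domain of rule $0$, the function $g_0$ is constant, so each edge goes to zero. On one lying over the domain of rule $1$, the function $g_1$ is constant, so the six terms coming from its boundary cancel in pairs. In both cases the boundary goes to zero, and so a chain map may send the triangle to zero as well.

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $X$ be a $K(G,1)$ complex, with contractible universal cover $p\colon\tX\to X$, and put $\Gamma=A\times B$. We may assume that $n=\TC(X)$ is finite. Choose rules $s_0,\ldots,s_n$, and let $V_0,\ldots,V_n\subseteq\tX\times\tX$ be the preimages of their domains. Let $C$ be the chain complex spanned by the singular simplices which lie in some $V_k$. The $V_k$ form a $\Gamma$-invariant open cover of a contractible space on which $\Gamma$ acts freely, so $C$ is a free resolution of $\Z$ over $\Z[\Gamma]$ by Proposition \ref{small}. So is $D$, by Lemma \ref{free}.

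It suffices to find an augmentation-preserving $\Gamma$-chain map $\varphi\colon C\to D$ which is zero in all degrees $m>n$. Indeed, the map it induces on $H^m(\Gamma;M)$ is then zero, and is also an isomorphism by Proposition \ref{comparison}.

\smallskip
\emph{The labels.} Wherever $s_k(u,v)$ is undefined, including for all $k>n$, let it be an arbitrary path from $u$ to $v$; no continuity is required of these choices. For $x,y\in\tX$, the lift of $s_k(px,py)$ starting at $x$ ends at $gy$ for a unique $g\in G$. Call this element $g_k(x,y)$. The lift starting at $ax$ ends at $agy=(agb^{-1})by$, so
\begin{equation}\label{equivariant}
g_k(ax,by)=a\,g_k(x,y)\,b^{-1}\qquad(a,b\in G).
\end{equation}
Moreover, for $k\le n$, the function $g_k$ is constant on any singular simplex $(\sigma',\sigma'')$ in $V_k$. This is because $s_k$ gives a homotopy from $p\sigma'$ to $p\sigma''$, whose lift starting at $\sigma'$ ends at a single translate $g\sigma''$, by Proposition \ref{lifting}.

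\smallskip
\emph{The chain map.} Let $\varphi$ be the identity in degree $-1$. For a $k$-simplex $\sigma$ of $C$ with first vertex $\sigma_0$, define recursively
\begin{equation}\label{recursion}
\varphi(\sigma)=g_k(\sigma_0)*\varphi(\partial\sigma),
\end{equation}
and extend linearly. This map is $\Gamma$-equivariant by \eqref{equivariant}. It is a chain map: by induction $\partial\varphi(\partial\sigma)=\varphi(\partial\partial\sigma)=0$, and then \eqref{cone} gives $\partial\varphi(\sigma)=\varphi(\partial\sigma)$.

\smallskip
\emph{The vanishing.} Let $\sigma$ be a $(k+1)$-simplex in $V_k$, and let $g$ be the constant value of $g_k$ on $\sigma$. Then $\varphi(\tau)=g*\varphi(\partial\tau)$ for every $k$-face $\tau$ of $\sigma$. Taking the alternating sum over these faces, we get
\[
\varphi(\partial\sigma)=g*\varphi(\partial\partial\sigma)=0 .
\]
Hence $\varphi(\sigma)=0$ by \eqref{recursion}. By \eqref{recursion} and induction on dimension, $\varphi$ then vanishes on every simplex in $V_k$ of dimension greater than $k$. Each simplex of $C$ lies in some $V_k$ with $k\le n$, so $\varphi$ is zero above degree $n$.
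\end{proof}

\begin{rem}
The only property of $\Gamma\le G\times G$ that we used is that it acts freely on $G$. So $\TC(G)\ge\chd(\Gamma)$ for every such subgroup, which is the more general form of the bound found in \cite{FGLO,JK}.

The same argument also proves the inequality $\cat(X)\ge\chd(G)$ on which the first route depends. A null-homotopy of the inclusion of an open set of $X$ gives a rule for moving to a base point $py$. Keep $y$ fixed, and replace $\tX\times\tX$ by $\tX\times\{y\}$ and $\Gamma$ by $G\times\{1\}$. In this sense the whole of Theorem \ref{main} takes no more work than that one ingredient.
\end{rem}

\begin{rem}
Several ingredients above are borrowed. The action of $G\times G$ on $G$ appears in \cite{CF,FGLO}. The restrictions $g_k|_{V_k}$ encode the local sections, considered in \cite[Section 2]{FGLO}, of the covering of $X\times X$ associated with the diagonal subgroup. Building a chain map by repeated coning is the classical device behind barycentric subdivision and acyclic models, and labelling subdivided simplices by means of an open cover is familiar from proofs of Gromov's vanishing theorem (see \cite{FM}). The principle that each open set accounts for one degree underlies the cup-length estimate, as applied to the Berstein--\v{S}varc class in \cite{DR} and to the canonical class in \cite{CF}. What we have not seen elsewhere is the choice of apex in \eqref{recursion}, which reduces that principle to $\partial\partial=0$.
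\end{rem}

\end{document}
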